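\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Nearly Optimal Bounds for Nested Cycles without Geometric Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least number of edges that forces $k$ edge-disjoint nested cycles without geometric crossings in an $n$-vertex graph. Xu, Zeng and Zhang bounded $f_k(n)/n$ by a power of $\log n$, and Ai, Gutin and Hao then bounded it by a constant depending on $k$. We determine this constant up to a polynomial factor:
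\[
 (2\cdot 3^{k-1}-1)n-O_k(1)\le f_k(n)\le Ck^{13}3^kn,
\]
where $C$ is absolute. The proof combines a count of closed walks, which adds layers by short paths, with linkage and spectral sampling arguments in sublinear expanders, which multiply the required density by at most three per layer.
\end{abstract}

\section{Introduction}

Many problems in extremal graph theory ask how dense a graph must be to contain several cycles in a prescribed relative position. In 1975, Erd\H{o}s \cite{Erdos} posed three such problems about edge-disjoint cycles. The first asks for nested cycles, that is, cycles $C_1,\dots,C_k$ with $V(C_k)\subseteq\dots\subseteq V(C_1)$. Linear bounds were proved by Bollob\'as \cite{Bollobas} for $k=2$ and by Chen, Erd\H{o}s and Staton \cite{CES} for all $k$, the latter with a constant of order $6^k$ (see \cite{Letzter}).

The second problem requires in addition that each $C_i$ visit the vertices of $C_{i+1}$ in their cyclic order. The cycles are then \emph{nested without geometric crossings}. Write $f_k(n)$ for the least number of edges that forces $k$ such cycles in an $n$-vertex graph. Gil Fern\'andez, Kim, Kim and Liu \cite{GKKL} proved $f_2(n)=O(n)$ and asked about larger $k$. The first general bound,
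\[
 f_k(n)=O_k\bigl(n(\log n)^{k-1}(\log\log n)^{k-3}\bigr)\qquad(k\ge3),
\]
is due to Xu, Zeng and Zhang \cite{XZZ}. Dragani\'c \cite{Draganic} obtained $n2^{O_k(\log^*n)}$, and Ai, Gutin and Hao \cite{AGH} proved $f_k(n)=O_k(n)$. The constant in \cite{AGH} is not optimised: the density thresholds used there to pass from $j$ to $j+1$ cycles exceed the previous constant by a factor exponential in $j$. This leaves the following question.

\begin{problem}
How does the density that forces $k$ nested cycles without geometric crossings grow with $k$?
\end{problem}

We answer it up to a polynomial factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\ge2$ and $n\ge s:=2\cdot3^{k-1}-1$,
\[
 s(n-s)<f_k(n)\le Ck^{13}3^kn .
\]
\end{theorem}

In particular, the required density is $(3+o(1))^k$. We expect that $f_k(n)=O(3^kn)$, but we have not been able to remove the factor $k^{13}$. That factor arises only from subgraphs with $k^{O(k)}$ vertices.

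The proof adds one cycle at a time, by replacing every edge of the outermost cycle with a path. For graphs of order $k^{O(k)}$ these paths must be almost as short as possible. We find them by adapting Janzer's count of closed walks with conflicts \cite{Janzer}, with degree weights as in \cite{KLLT}. Forbidden sets are assigned to edges as for fault-tolerant spanners \cite{BP}, and we use a sampling argument in the spirit of \cite{KKT}.

In larger graphs the paths may be long. Here we build on two ideas of Ai, Gutin and Hao \cite{AGH}: choosing the inner cycles in a minimal way, and adding the next cycle by Menger's theorem and a clique minor. The difficulty is to lose at most a factor of three in density per cycle. If the graph is far from regular, we find a dense subgraph in which every vertex has private neighbours outside it. Otherwise we pass to a regular subgraph and add $r$ cycles at a total cost of $O(r)$, placing them in sparse samples of the vertex set. The inner cycles reach these samples through private trees, which are prepared for all later layers as in \cite{Draganic}.

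The third problem of Erd\H{o}s, on edge-disjoint cycles with the same vertex set, behaves differently. There the required density is unbounded \cite{PRS95}, and a polylogarithmic upper bound is known \cite{CJMMcycles}. We refer to \cite{Montgomery} for a survey.

\section{Preliminaries}

Graphs are finite and simple, and logarithms without a base are natural. Unless stated otherwise, ``large'' means larger than a suitable absolute constant.

\subsection{Basic notation}

The \emph{density} of $G$ is $\rho(G):=e(G)/|G|$. For $X\subseteq V(G)$, we write $e(X)$ for the number of edges inside $X$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. We call $G$ \emph{$(x,\tau)$-sparse} if $e(X)\le\tau|X|$ whenever $|X|\le x$. A graph of density at least $\delta$ has a subgraph of minimum degree at least $\delta$. If $\rho(G)\ge3$, then $G$ has a cycle of length at most $2\log_2|G|+3$ (the Moore bound).

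\subsection{Nested cycles}

A \emph{$k$-nest} is a sequence $C_1,\dots,C_k$ of edge-disjoint cycles nested without geometric crossings. Its \emph{length} is $|C_1|$. An \emph{ear} of an edge $uv$ is a $u$--$v$ path of length at least two. A \emph{wrapping} of a cycle $C$ is obtained by replacing every edge of $C$ with an ear, so that the interiors of the ears are disjoint from each other and from $C$. Every edge of a wrapping has an end outside $V(C)$. Hence wrapping the outermost cycle of a $k$-nest gives a $(k+1)$-nest. Conversely, in any nest $C_i$ is a wrapping of $C_{i+1}$.

\subsection{Sublinear expanders}

We use the following version of the expanders of Koml\'os and Szemer\'edi \cite{KS}; compare \cite{AGH}.

\begin{definition}
A graph $H$ is an \emph{expander} if
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item every $X\subseteq V(H)$ is incident with at least $\rho(H)|X|$ edges;
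\item $|N(X)|\ge |X|/(4\log^2(30|X|))$ whenever $1\le|X|\le|H|/2$.
\end{enumerate}
\end{definition}

\begin{lemma}[Expander reduction]\label{lem:expander}
Every graph $G$ with an edge has an induced expander $H$ with $\rho(H)\ge(1-o(1))\rho(G)$, where $o(1)\to0$ as $\rho(G)\to\infty$.
\end{lemma}

\begin{proof}
Put $\psi(x):=1-1/\log(15x)$, which is increasing and lies in $(1/2,1)$ for $x\ge1$. Let $H\subseteq G$ maximise $M:=\rho(H)/\psi(|H|)$. Then $H$ is induced, $\rho(H)\ge\psi(|H|)\rho(G)$, and $|H|>\rho(G)/2$. This gives the density bound. No subgraph of $H$ is denser than $H$, and applying this to $H-X$ gives (E1).

Let $x=|X|\le|H|/2$ and $s=|N(X)|$. We may assume $s\le x/2$. By (E1),
\[
 M\psi(2x)x\le e(X\cup N(X))\le M\psi(3x/2)(x+s).
\]
Hence $s/x\ge\psi(2x)-\psi(3x/2)\ge1/(4\log^2(30x))$.
\end{proof}

\subsection{Embedding, linkage and sampling tools}

A \emph{$K_h$-model} consists of $h$ disjoint connected vertex sets, its \emph{branch sets}, with an edge between every two. A \emph{separation} of $J$ is a pair $(A,B)$ with $A\cup B=V(J)$ and no edge between $A\setminus B$ and $B\setminus A$. Its order is $|A\cap B|$.

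\begin{theorem}[Haxell \cite{Haxell}]\label{thm:haxell}
Let $\mathcal F_1,\dots,\mathcal F_m$ be families of sets of size at most $s$. Suppose that, for every nonempty $I\subseteq[m]$ and every set $W$ of size at most $(2s-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal F_i$ avoids $W$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$, $i\in[m]$.
\end{theorem}

\begin{theorem}[Friedman--Pippenger \cite{FP}; see \cite{DKN}]\label{thm:fp}
Let $U\subseteq V(J)$, and suppose that $|N(X)\setminus U|\ge(\Delta+2)|X|$ whenever $|X|\le2s$. Then every forest with at most $s$ vertices and maximum degree at most $\Delta$, whose trees are rooted at the vertices of $U$, embeds in $J$ with these roots.
\end{theorem}

\begin{theorem}[Plotkin--Rao--Smith \cite{PlRS}]\label{thm:prs}
For all integers $l,h\ge1$, every $n$-vertex graph has either a $K_h$-model with branch sets of radius $O(l\log n)$, or a set of $O(n/l+lh^2\log n)$ vertices whose deletion leaves no component of order more than $2n/3$.
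\end{theorem}

\begin{theorem}[Robertson--Seymour \cite{RS}; see \cite{AGH} for this form]\label{thm:rs}
Let $T$ be a set of $q$ vertices of $J$, and fix a $K_h$-model in $J-T$ with $h\ge2q$. Suppose that no separation $(A,B)$ of order less than $q$ has $T\subseteq A$ and a branch set inside $B\setminus A$. Then $J$ has a $K_q$-model with one vertex of $T$ in each branch set.
\end{theorem}

\begin{theorem}[Chakraborti--Janzer--Methuku--Montgomery \cite{CJMM}]\label{thm:regular}
For every $K\ge1$ there is $c>0$ such that every graph with minimum degree at least $d$ and maximum degree at most $Kd$, where $d$ is large in terms of $K$, has a regular subgraph of degree at least $cd$.
\end{theorem}

\begin{theorem}[Kyng--Luh--Song \cite{KLS}]\label{thm:kls}
Let $u_i$ be finitely many vectors, and let $\xi_i$ be independent real random variables of finite support. Then some outcome satisfies, in the operator norm,
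\[
 \Bigl\|\sum_i(\xi_i-\mathbb E\xi_i)u_iu_i^{\mathsf T}\Bigr\|\le4\Bigl\|\sum_i\operatorname{Var}(\xi_i)(u_iu_i^{\mathsf T})^2\Bigr\|^{1/2}.
\]
\end{theorem}

\section{Short connections}

The first lemma finds a short cycle that avoids a forbidden set attached to each of its edges.

\begin{lemma}[Avoiding cycle]\label{lem:cycle}
Let $\ell\ge2$ be an integer and $t\ge1$. Let $F$ have at most $n$ vertices and minimum degree at least $\delta$, where $\delta>32\ell^3t(n/\delta)^{1/(\ell-1)}$. For each edge $e$, let $W_e$ be a vertex set disjoint from $e$ such that every vertex outside $W_e$ has at most $t$ neighbours in $W_e$. Then $F$ has a cycle of length at most $2\ell$ that avoids $W_e$ for each of its edges $e$.
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of the simple random walk, and put $h_i:=\operatorname{tr}P^{2i}$. Then $h_i$ is the total weight of closed walks $x_1\dots x_{2i}x_1$, where such a walk has weight $\prod_{j=1}^{2i}1/d(x_j)$. Since $h_1\le n/\delta$ and $h_\ell\ge1$, some $2\le i\le\ell$ satisfies $h_{i-1}\le(n/\delta)^{1/(\ell-1)}h_i$. Call a closed walk of length $2i$ \emph{bad} if it repeats a vertex or meets $W_e$ for one of its edges $e$.

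For a walk $Q=x_2\dots x_{i+2}$, let $B(Q)$ consist of the neighbours of $x_2$ that lie on $Q$, or lie in $W_e$ for an edge $e$ of $Q$ with $x_2\notin W_e$. Then $|B(Q)|\le2it$. After one of the $4i$ rotations and reflections, every bad walk has $x_1\in B(x_2\dots x_{i+2})$. Indeed, take for $x_1$ a repeated vertex, or a vertex of $W_e$ closest to $e$ along the walk.

Put $a(x,z):=P^{i-1}(x,z)/d(z)$ and $b(x,z):=P^i(x,z)/d(z)$. These are the sums, over walks from $x$ to $z$ of length $i-1$ and $i$ respectively, of the product of $1/d$ over all vertices of the walk. Let $b'(x_1,x_2,z)$ be the contribution to $b(x_2,z)$ of the walks $Q$ with $x_1\in B(Q)$. The bad walks have total weight at most
\[
 4i\sum_z\sum_{x_1\sim x_2}d(z)\,a(x_1,z)\,b'(x_1,x_2,z).
\]
Over the same range of summation, $\sum d(z)a(x_1,z)^2=h_{i-1}$, and
\[
 \sum d(z)b'(x_1,x_2,z)^2\le2it\sum_{z,x_2}d(z)b(x_2,z)^2\le 2ith_i/\delta .
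\]
By Cauchy--Schwarz, the bad weight is at most $(32i^3th_{i-1}h_i/\delta)^{1/2}<h_i$. A walk that is not bad is the required cycle.
\end{proof}

We next turn to connections in expanders.

\begin{lemma}\label{lem:basic}
Let $H$ be an $n$-vertex expander with $n$ large. Put $L:=\log^5n$, and let $Z\subseteq V(H)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two nonempty sets outside $Z$, each of size at least $|Z|\log^3n$, are joined in $H-Z$ by a path of length at most $L$.
\item If $|Z|\le n^{0.9}$, then $H-Z$ has a $K_h$-model with $h=\ceil{n^{1/5}}$, with at most $\sqrt n$ vertices and with branch sets of radius at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E2), $|N(X)|\ge|X|/(5\log^2n)$ whenever $|X|\le n/2$. In (i), balls around the two sets in $H-Z$ therefore grow by a factor $1+1/(6\log^2n)$ at each step until they have more than $n/2$ vertices. They meet after $O(\log^3n)$ steps.

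For (ii), apply Theorem~\ref{thm:prs} to $H-Z$ with $l=\ceil{\log^3n}$. In its second outcome, some union $X$ of components has $n/5\le|X|\le n/2$ and $|N(X)|=O(n/\log^3n)$, which is impossible. So there is a model. In each branch set, keep only the shortest paths from a centre to the ends of one chosen edge to each other branch set.
\end{proof}

\begin{lemma}[Short linkage]\label{lem:link}
Let $x$ be large, let $H$ be an expander with $n\ge x$ vertices, and let $\eta>0$. Let $T$ be a set of $q\le x^{1/20}$ terminals, which are not vertices of $H$, divided into pairs. Let $W\subseteq Z\subseteq V(H)$ with $|W|\le q$, and let $\Gamma(a)\subseteq V(H)\setminus Z$ for $a\in T$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|N(X)\setminus Z|\ge\eta|X|$ for all $X\subseteq V(H)\setminus Z$ with $|X|\le x$;
\item $\Gamma(I):=\bigcup_{a\in I}\Gamma(a)$ has size at least $(1+1/\eta)|I|$ for all $I\subseteq T$.
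\end{enumerate}
Then $H-W$ contains disjoint paths, one from $\Gamma(a)$ to $\Gamma(a')$ for each pair $\{a,a'\}$, with at most $q\log^{10}n$ vertices in total.
\end{lemma}

\begin{proof}
Form $J$ from $H-W$ by adding each terminal $a$ as a vertex with neighbourhood $\Gamma(a)$. Put $L:=\log^5n$ and $q_0:=q\log^9n$.

\begin{claim}\label{cl:short}
Let $U,Y\subseteq V(H)\setminus W$ be disjoint, with $|U|\ge2q_0$ and $|Y|\ge q_0$. Then more than $8qL$ vertices of $U$ start a path to $Y$ of length at most $L$ that has no other vertex in $U\cup W$.
\end{claim}

\begin{proof}
Suppose that the set $U'$ of these vertices has size at most $8qL$. Lemma~\ref{lem:basic}(i) gives a path of length at most $L$ from $U\setminus U'$ to $Y$ that avoids $U'\cup W$. Its last vertex in $U$ belongs to $U'$, a contradiction.
\end{proof}

\begin{claim}\label{cl:menger}
If $Y\subseteq V(H)\setminus W$ and $|Y|\ge2q_0$, then $J$ has $q$ disjoint $T$--$Y$ paths with at most $2q_0$ vertices in $H$.
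\end{claim}

\begin{proof}
Suppose that a set $S$ with $|S|<q$ separates $T$ from $Y$. Put $I:=T\setminus S$, so that $|S\setminus T|<|I|$. Let $X$ be the set of vertices of $H$ reachable from $I$ in $J-S$, and put $X_0:=X\setminus Z$. Both $N_H(X_0)\setminus Z$ and $\Gamma(I)\setminus X_0$ lie in $S\setminus T$. If $|X|\le x$, then (a) and (b) show that one of them has size at least $|I|$. Thus $|X|>x$. Since $|N_H(X)|\le|S|+|W|\le2q$, (E2) gives $|X|>n/2$. The set $V(H)\setminus(X\cup S\cup W)$ then has between $q_0$ and $n/2$ vertices and at most $2q$ neighbours, contrary to (E2).

By Menger's theorem the paths exist. Choose them with the fewest vertices, and let $U$ be their vertex set in $H$. If $|U|>2q_0$, apply Claim~\ref{cl:short} to $U$ and $Y\setminus U$. One path contains more than $8L$ of the resulting vertices, and it can be shortened from the first of them. This is a contradiction.
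\end{proof}

Take a model in $H-W$ from Lemma~\ref{lem:basic}(ii). Divide its branch sets into $q$ groups of at least $2q_0$ each, and apply Claim~\ref{cl:menger} to the union of each group. Let $J'$ be the union of the model and all these paths.

Suppose that a separation $(A,B)$ of $J'$ of order less than $q$ has $T\subseteq A$ and a branch set inside $B\setminus A$. Some group avoids $A\cap B$. As branch sets are connected and pairwise adjacent, this group lies in $B\setminus A$. But it is joined to $T$ by $q$ disjoint paths, a contradiction. Hence Theorem~\ref{thm:rs} applies to $J'$. It gives disjoint paths as in the lemma, with at most $\sqrt n+2qq_0\le n^{0.8}$ vertices.

Among all such systems of paths in $H-W$, choose one whose vertex set $U$ is smallest. By Lemma~\ref{lem:basic}(ii), there is a set $Y$ outside $U\cup W$ with $|Y|\ge q_0$ such that $H[Y]$ has diameter at most $4L+1$. If $|U|\ge2q_0$, then by Claim~\ref{cl:short} one path contains two vertices that are more than $8L-1$ apart on it and are joined through $Y$ by a path of length at most $6L+1$ with no internal vertex in $U\cup W$. This contradicts minimality. So $|U|<2q_0\le q\log^{10}n$.
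\end{proof}

When we wrap a cycle $C$ using Lemma~\ref{lem:link}, the terminals are the $2|C|$ pairs $(v,e)$ with $v\in e\in E(C)$. The two terminals of each edge form a pair.

\section{Wrapping lemmas}

Each wrapping lemma finds a dense subgraph in which \emph{every} sufficiently short cycle can be wrapped. The inner cycles can then be chosen afterwards, by induction.

\begin{lemma}[Short wrapping]\label{lem:short}
Let $G$ be an $(x,\tau)$-sparse $n$-vertex graph with $\tau\ge1$, and let $E\subseteq E(G)$. Let $\ell\ge2$ be an integer, let $0<p<1$, and suppose that $\delta>0$ satisfies
\begin{equation}\label{eq:delta}
 \delta>320\ell^4\tau(n/\delta)^{1/(\ell-1)} .
\end{equation}
Then $G$ has a spanning subgraph $G'$, containing all but at most $2p|E|+\delta n/p$ edges of $E$, such that every cycle $C$ of $G'$ with $|C|\le x/(5\ell)$ has a wrapping in $G$ of length at most $(2\ell-1)|C|$.
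\end{lemma}

\begin{proof}
Put $t:=10\ell\tau$, and let $R$ contain each vertex independently with probability $p$. Call an edge $e$ \emph{robust} if the following holds. Whenever $W\subseteq R\setminus e$ and every vertex of $(R\cup e)\setminus W$ has at most $t$ neighbours in $W$, the edge $e$ has an ear of length at most $2\ell-1$ with interior in $R\setminus W$.

At most $\delta|R|$ edges inside $R$ fail to be robust. Otherwise these edges contain a graph of minimum degree at least $\delta$, and Lemma~\ref{lem:cycle}, applied to the sets $W$ witnessing their failure, gives a contradiction. The robustness of $e$ depends only on $R\setminus e$, so it is independent of the event $e\subseteq R$. Hence
\[
 p^2\sum_e\Pr(e\text{ is not robust})\le\delta\,\mathbb E|R|=\delta pn .
\]
Let $G'$ consist of the robust edges disjoint from $R$. The expected size of $E\setminus E(G')$ is at most $2p|E|+\delta n/p$. Fix an outcome for which this bound holds.

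Let $C$ be as in the statement. For $e\in E(C)$, let $\mathcal F_e$ be the family of those interiors of ears of $e$ that lie in $R$ and have size at most $2\ell-2$. We check the hypothesis of Theorem~\ref{thm:haxell}. Let $\varnothing\ne I\subseteq E(C)$, and let $W_0\subseteq R$ have size at most $4\ell|I|$. Starting from $W_0$, repeatedly add a vertex with more than $t$ neighbours in the current set. After $a\le|I|$ additions the set has at most $x$ vertices, so $ta\le\tau(4\ell|I|+a)$ and $a<|I|/2$. The process therefore stops at a set $W_1$ that is disjoint from some $e\in I$. Robustness of $e$, applied to $W_1\cap R$, gives a member of $\mathcal F_e$ that avoids $W_0$. Theorem~\ref{thm:haxell} now gives the wrapping.
\end{proof}

The next lemma treats graphs that have no dense almost regular subgraph. Put $\Lambda:=10^{10}$.

\begin{lemma}[Irregular wrapping]\label{lem:irregular}
Let $D$ be large and $\rho(G)\ge D$. Suppose that every subgraph of $G$ of maximum degree at most $\Lambda D$ has density less than $D/100$. Then $G$ has a subgraph $G'$ with $\rho(G')\ge D/3$ such that every cycle $C$ of $G'$ with $|C|\le|G'|^{1/21}$ has a wrapping in $G$ of length at most $|C|\log^{11}|G|$.
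\end{lemma}

\begin{proof}
Put $t:=0.49D$. By Lemma~\ref{lem:expander}, $G$ contains an expander $H$ with $\rho(H)\ge2t$, and we work in $H$. Let $y$ be the least order of a subgraph of density at least $t$, and let $Q$ be such a subgraph with $\ceil{ty}$ edges. Every set $X$ of fewer than $y$ vertices has $e(X)\le t|X|$. Together with (E1), this shows that, for disjoint $X,S$ with $|X|+|S|<y$,
\begin{equation}\label{eq:exit}
 \text{at least $t(|X|-|S|)$ edges join $X$ to vertices outside $X\cup S$.}
\end{equation}

Let $B$ be the set of vertices of degree more than $\Lambda D$ in $Q$. Then $|B|\le b:=y/\Lambda$. By hypothesis $e(Q-B)\le Dy/100$, and also $e(B)\le tb$. So at least $0.97ty$ edges of $Q$ have exactly one end in $B$. Let $A$ consist of the vertices of $Q-B$ with at least $0.9t$ neighbours in $B$. Then $|A|\ge y/2$, since otherwise there would be at most
\[
 t(|A|+b)+0.9t(y-|A|)<0.97ty
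\]
such edges. In particular, $b\ge|B|\ge0.9t$ is large.

Take a maximal set $A_1\subseteq A$ whose vertices $v$ have disjoint sets $\Gamma_0(v)$ of $1000$ neighbours, all outside $A_1\cup B$. Let $S$ be the union of $A_1$, $B$ and these sets. If $|S|\le y/20$, apply \eqref{eq:exit} to $\ceil{y/4}$ vertices of $A\setminus S$. One of them has at least $0.8t$ neighbours outside $S$, contrary to maximality. Hence $|A_1|\ge y/10^5$. Form a bipartite graph $\Phi$ by keeping $\ceil{0.9t}$ edges from each vertex of $A_1$ to $B$.

Let $A_2$ contain each vertex of $A_1$ independently with probability $\pi:=100b/|A_1|\le10^{-3}$. A binomial variable $\xi$ with mean $\mu>0$ has $\mathbb E(\xi-2\mu)_+\le\mathbb E(\xi-\mu)^2/(4\mu)\le1/4$. We can therefore fix $A_2$ with $99b\le|A_2|\le101b$ and
\begin{equation}\label{eq:sample}
 \sum_{v\in B}\bigl(|N_\Phi(v)\cap A_2|-2\pi d_\Phi(v)\bigr)_+\le b .
\end{equation}

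Start with $Z=Z_0:=A_2\cup B$. Repeatedly add to $Z$ a set $X$ outside $Z$ with $|X|\le y/10$ and $|N(X)\setminus Z|<|X|/2$. At each stage, $R:=Z\setminus Z_0$ satisfies $|N(R)\setminus Z_0|\le|R|/2$. By \eqref{eq:exit}, applied to $R$ and $Z_0\cup N(R)$, we get $|R|\le2|Z_0|$. The size condition in \eqref{eq:exit} holds inductively, because each step adds at most $y/10$ vertices. So the process ends with $|Z|\le306b$, and condition (a) of Lemma~\ref{lem:link} then holds with $x=y/10$ and $\eta=1/2$.

Let $A_3$ consist of the vertices $v\in A_2$ for which $\Gamma(v):=\Gamma_0(v)\setminus Z$ has size at least $500$. Then $|A_2\setminus A_3|\le b$. For $v\in B$, put $\Gamma(v):=N_\Phi(v)\setminus Z$, and let $B_0\subseteq B$ be maximal with $|\Gamma(B_0)|\le6|B_0|$. Every $Y\subseteq B\setminus B_0$ has $|\Gamma(Y)|\ge6|Y|$ by maximality. Moreover $|B_0\cup N_\Phi(B_0)|\le313b<y$, so $B_0$ is incident with at most $313tb$ edges of $\Phi$. By \eqref{eq:sample}, at most $626\pi tb+b\le tb$ of these edges end in $A_2$. Thus $G':=\Phi[A_3\cup(B\setminus B_0)]$ satisfies
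\[
 \rho(G')\ge\frac{0.9t(|A_2|-b)-tb}{|A_2|+b}\ge0.87t\ge D/3 .
\]

The sets $\Gamma(v)$ lie outside $A_1$ for $v\in A_3$, and inside $A_1$ for $v\in B$. Hence $|\Gamma(Y)|\ge6|Y|$ for all $Y\subseteq V(G')$. Given $C$, assign the set $\Gamma(v)$ to both terminals at $v$. Then (b) holds with $\eta=1/2$. Since $|G'|\le102b\le x$, Lemma~\ref{lem:link} applies with $W=V(C)$. It gives a wrapping of length at most $|C|(1+2\log^{10}|G|)$.
\end{proof}

For regular graphs we use a sampling lemma. It finds an expander on a sparse set of vertices, together with a set of almost full density that is attached to it.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $0<p\le\eps\le10^{-5}$, and let $D$ be large in terms of $p$ and $\eps$. Let $G$ be $D$-regular, and let $S\subseteq V(G)$ satisfy $\rho(G[S])\ge(1-\eps)D/2$. Then there are $R\subseteq S$, $S'\subseteq S\setminus R$ and an expander $H\subseteq G[R]$ such that
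\begin{enumerate}[label=\textup{(\roman*)}]
\item for $X\subseteq R$ and $Y\subseteq V(G)$, at most $D\sqrt{2p|X||Y|}$ pairs in $X\times Y$ are adjacent;
\item for some $x$ with $p|S'|/5\le x\le|H|$, every $X\subseteq V(H)$ with $|X|\le x$ has $|N_H(X)|\ge\eps p|X|$;
\item every vertex of $S'$ has at least $pD/4$ neighbours in $V(H)$;
\item $\rho(G[S'])\ge(1-10\eps^{1/4})D/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $D\to\infty$ with $p,\eps$ fixed, and vector norms are Euclidean unless marked otherwise. Let $P$ be the adjacency matrix of $G$ divided by $D$, and let $\Pi_X$ be the projection onto the coordinates in $X$. For $v\in S$, put $u_v:=(P\one_v,|S|^{-1/2})$. Then $\|u_v\|^2\le3/D$ and $\|\sum_v u_vu_v^{\mathsf T}\|\le2$. Apply Theorem~\ref{thm:kls} with Bernoulli variables of mean $p$. Reading the conclusion block by block, we obtain $R\subseteq S$ with
\begin{equation}\label{eq:kls}
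 \|P\Pi_RP-pP\Pi_SP\|=o(1),\quad\|P\one_R-pP\one_S\|=o(|S|^{1/2}),\quad|R|=(p+o(1))|S| .
\end{equation}
In particular $\|P\Pi_R\|^2\le p+o(1)$, which gives (i).

By \eqref{eq:kls}, $\langle\one_R,P\one_R\rangle=p^2\langle\one_S,P\one_S\rangle+o(|S|)$. So $\rho(G[R])\ge(1-\eps-o(1))pD/2$, and $G[R]$ has an induced expander $H$ with $\rho(H)\ge(1-2\eps)pD/2$. Let $Q\subseteq V(H)$ be a smallest nonempty set with $e(Q)\ge(1-4\eps)pD|Q|/2$, and put $x:=|Q|-1$. If $|X|\le x$, then by (E1) at least $\eps pD|X|$ edges of $H$ leave $X$. Hence $|N_H(X)|\ge\eps p|X|$.

It remains to find $S'$. Put $s:=|Q|/p$, $z:=\one_Q/p$ and $f:=\Pi_SPz$. Then $f\ge0$ and $\|f\|_1\le s$. Since $z$ is supported on $R$ and $\|z\|^2=s/p$, we have $\|f\|^2\le(1+o(1))s$. By \eqref{eq:kls} and the choice of $Q$,
\[
 \|\Pi_Rf\|^2=p\|f\|^2+o(s),\qquad
 \langle\one_Q,\Pi_Rf\rangle=\frac{2e(Q)}{pD}\ge(1-4\eps)ps .
\]
As $\|\one_Q\|^2=ps$, it follows that $\|f\|^2\ge0.9s$ and $\|\Pi_Rf-\one_Q\|^2\le(8\eps+o(1))ps$. The vector $\Pi_Rf-\one_Q$ is supported on $R$, so
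\[
 \|P\Pi_Rf-P\one_Q\|\le(\sqrt{8\eps}+o(1))p\sqrt s .
\]
Here $P\one_Q=pPz$, and $\|P\Pi_Rf-pPf\|=o(\sqrt s)$ by \eqref{eq:kls}. Therefore
\[
 \frac1D\sum_{uv\in E(G)}(f(u)-f(v))^2=\langle f,f-Pf\rangle=\langle f,Pz-Pf\rangle\le3\sqrt\eps\,s .
\]

We finish with the usual proof of Cheeger's inequality. Let $g:=(f-1/4)_+$. Since $\|f-g\|^2\le\|f\|_1/4$, we have $\|g\|^2\ge s/5$. Also $|g(u)-g(v)|\le|f(u)-f(v)|$, so Cauchy--Schwarz gives
\[
 \sum_{uv\in E(G)}|g(u)^2-g(v)^2|\le(3\sqrt\eps\,sD)^{1/2}(2D\|g\|^2)^{1/2}\le6\eps^{1/4}D\|g\|^2 .
\]
Averaging over level sets, we find a nonempty $X=\{v:g(v)^2>\theta\}$, with $\theta\ge0$, that is left by at most $6\eps^{1/4}D|X|$ edges. On $X$ we have $f>1/4$. Thus $X\subseteq S$, $|X|\le4s$, and every vertex of $X$ has at least $pD/4$ neighbours in $Q$. Put $S':=X\setminus R$. By (i), deleting $R$ from $X$ removes at most $\sqrt{2p}\,D|X|$ edges, and (iv) follows. Finally, $x\ge p|S'|/4-1\ge p|S'|/5$.
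\end{proof}

\begin{lemma}[Regular wrapping]\label{lem:regular}
Let $r\ge1$, let $D$ be large in terms of $r$, and let $G$ be $D$-regular. Then $G$ has a subgraph $G'$ with $\rho(G')\ge D/(1200r)$ and the following property. For every cycle $C^0$ of $G'$ with $|C^0|\le|G'|^{1/21}$, there are cycles $C^1,\dots,C^r$ in $G$ such that $C^j$ is a wrapping of $C^{j-1}$ and $|C^j|\le|C^0|\log^{11j}|G|$.
\end{lemma}

\begin{proof}
Put $\eps_0:=1/2$ and $\eps_j:=(\eps_{j-1}/10)^4$. Put $p_r:=\eps_r$ and $p_{j-1}:=\eps_jp_j^3/(128r)$. Let $b:=2r+1$, and choose an integer $h$ with $b^h\ge8r/(\eps_jp_j^2)$ for all $j\in[r]$. These constants depend only on $r$.

Let $S_r:=V(G)$. For $j=r,\dots,1$, apply Lemma~\ref{lem:sampling} to $S_j$ with $\eps_j$ and $p_j$. Denote the resulting objects $R,S',H,x$ by $R_j,S_{j-1},H_j,x_j$. Note that $S_{j-1}$ contains $S_0,R_1,\dots,R_{j-1}$ and is disjoint from $H_j$.

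Since $\rho(G[S_0])\ge D/4$, there is $G_0\subseteq G[S_0]$ of minimum degree at least $D/4$. Put $t:=D/(200r)$, and let $Q\subseteq G_0$ be a subgraph of density at least $t$ with the least possible order $y$. Then $Q$ has minimum degree at least $t$. By the Chernoff bound and the local lemma, there is a set $V_0$ that contains between one third and two thirds of every neighbourhood in $G_0$ and in $Q$. Indeed, for a random half of the vertices, each bad event has probability $e^{-\Omega(t)}$ and depends on $O(D^2)$ others. Let $G':=Q[V_0\cap V(Q)]$. Then $\rho(G')\ge t/6$, as required.

Fix $C^0$ and put $U:=V(C^0)$. Every vertex of $G_0$ has at least $D/12$ neighbours in $G_0-U$. So, for $X\subseteq V(G_0)$, the set $X\cup(N_{G_0}(X)\setminus U)$ spans at least $D|X|/24\ge(2r+5)t|X|$ edges of $G_0$. By the minimality of $y$,
\[
 |N_{G_0}(X)\setminus U|\ge(2r+4)|X|\qquad\text{whenever }|X|\le y/(2r+5).
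\]
As $|U|\le y^{1/21}$ and $y$ is large, Theorem~\ref{thm:fp} with $\Delta=2r+2$ establishes the case $j=0$ of the following invariant.
\begin{quote}
The cycle $C^j$ lies in $S_0\cup R_1\cup\dots\cup R_j$. Each of its vertices in $S_0$ is adjacent to the roots of $2(r-j)$ complete $b$-ary trees in $G_0$ of depth at least $(r-j)(h+1)$. All these trees are disjoint from each other and from $C^j$.
\end{quote}

Suppose that $C^{j-1}$ has been constructed. For a terminal $a$ at a vertex $v\notin S_0$, let $\Gamma(a)$ be the set of neighbours of $v$ in $V(H_j)$. To each terminal $a$ at a vertex $v\in S_0$, assign its own tree of $v$. In this case, let $\Gamma(a)$ be the set of vertices of $H_j$ adjacent to a node of depth $h$ in that tree.

Let $I$ be a set of terminals. At least $|I|/r$ of them are at vertices of the same one of $S_0,R_1,\dots,R_{j-1}$. If this set is $S_0$, then Lemma~\ref{lem:sampling}(iii) and regularity give
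\[
 |\Gamma(I)|\ge\frac{b^hp_j}{4r}|I|\ge\frac{2|I|}{\eps_jp_j}.
\]
If it is $R_i$, then these terminals are at a set $X\subseteq R_i$ of at least $|I|/(2r)$ vertices. By part (iii) for $j$ and part (i) for $i$, we have $p_j|X|/4\le\sqrt{2p_i|X||\Gamma(I)|}$. So again
\[
 |\Gamma(I)|\ge\frac{p_j^2}{64rp_i}|I|\ge\frac{2|I|}{\eps_jp_j}.
\]
Thus conditions (a) and (b) of Lemma~\ref{lem:link} hold in $H_j$, with $\eta=\eps_jp_j$, $x=x_j$ and $W=Z=\varnothing$.

We shall maintain $|C^i|\le|C^{i-1}|\log^{11}|H_i|$. The graphs $G',H_1,\dots,H_{j-1}$ all lie in $S_{j-1}$. With $m:=|S_{j-1}|\ge D/2$, we therefore have
\[
 2|C^{j-1}|\le2m^{1/21}\log^{11r}m\le(p_jm/5)^{1/20}\le x_j^{1/20}.
\]
So Lemma~\ref{lem:link} applies. Extend the resulting paths to the vertices of $C^{j-1}$, through the assigned trees where necessary. This gives a wrapping $C^j$ with
\[
 |C^j|\le|C^{j-1}|(2h+3+2\log^{10}|H_j|)\le|C^{j-1}|\log^{11}|H_j| .
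\]
Each old vertex in $S_0$ keeps its unassigned trees. Each new vertex in $S_0$ has depth at most $h$ in an assigned tree, and has at least $b-1=2r$ children off the path that was used. The subtrees at these children have depth at least $(r-j)(h+1)$. This restores the invariant.
\end{proof}

\section{Scale reduction and proof of the main theorem}

We first treat graphs of moderate order. The next lemma finds a nest that is polynomially smaller than its host, on the scale $3^k$. This saving allows us to restart the construction whenever a small dense subgraph appears.

\begin{lemma}[Short nests]\label{lem:nests}
There is an absolute constant $A$ such that the following holds with $\sigma(u):=A\log^2(u+2)$. If $k\ge1$, $u>0$, $|G|\le3^{k+u}$ and $\rho(G)\ge3^{k+\sigma(u)}$, then $G$ has a $k$-nest of length at most $\min\{3^{k+0.96u},\log^{2k}|G|\}$.
\end{lemma}

\begin{proof}
We use induction on $\ceil u$, for all $k$ at once. We may assume that $n:=|G|=3^{k+u}$. The hypotheses force $u>\sigma(u)$, so $u$ is as large as we wish if $A$ is large. Put $D:=3^{k+\sigma(u)}$. For $j\in[k]$, write $m:=k-j+1$ and define
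\[
 \ell_j:=\ceil{u/m}+1,\quad p_j:=\frac1{20m^2},\quad\delta_j:=p_j^2D,\quad\tau_j:=3^{j+\sigma(0.97u)} .
\]
Let $N_0:=3^{48}$ and $N_j:=(2\ell_j-1)N_{j-1}$, and write $N_j=3^{j+w_j}$.

At most $u/a$ values of $m$ satisfy $\ceil{u/m}>a$. Also, for $a\ge1$,
\[
 \log\frac{2a+3}{2a+1}\le\frac2{\sqrt{(2a+1)(2a+3)}}\le\frac{1.04}{a+1}.
\]
Consequently,
\[
 \sum_{m\ge1}\log\frac{2\ceil{u/m}+1}3\le\sum_{a\ge1}\frac ua\cdot\frac{1.04}{a+1}=1.04u<0.95u\log3 .
\]
Thus $48\le w_j\le0.96u$. Since also $N_k\le3^{48}(2u+3)^k\le\log^{2k}n$, it suffices to find a $k$-nest of length at most $N_k$.

We check that \eqref{eq:delta} holds for $\ell_j,\tau_j,\delta_j$. Put $g:=\sigma(u)-\sigma(0.97u)$, so that $3^g\ge u^{13}$ when $A$ is large. We have $\delta_j=p_j^23^{m-1+g}\tau_j$ and $(n/\delta_j)^{1/(\ell_j-1)}\le3^{\min\{m,u\}}/p_j^2$. It is therefore enough that
\[
 3^{g+m-\min\{m,u\}}>960\cdot20^4\,\ell_j^4m^8 .
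\]
For $m\le2u$ the right side is $O(u^{12})$. For $m>2u$ we have $3^{m-u}\ge m^8$ and $\ell_j=2$. So the inequality holds in both cases.

Put $D_k:=D$ and $D_{j-1}:=D_j-3p_jD$. Then $D_j\ge D/2$ for all $j$. We show by induction on $j$ that every spanning subgraph $G_j$ of $G$ with $\rho(G_j)\ge D_j$ has a $j$-nest of length at most $N_j$. For $j=1$, apply Lemma~\ref{lem:cycle}, with $t=1$ and all $W_e$ empty, to a subgraph of minimum degree at least $\delta_1$.

Let $j\ge2$. If $G_j$ is not $(4N_j,\tau_j)$-sparse, then it has a subgraph of order at most $3^{j+w_j+2}$ and density more than $\tau_j$. As $w_j+2\le0.97u$, the induction on $u$ gives a $j$-nest of length at most $3^{j+0.96(w_j+2)}\le N_j$.

Otherwise apply Lemma~\ref{lem:short} with $E=E(G_j)$ and the parameters above. The resulting subgraph has density at least $(1-2p_j)D_j-p_jD\ge D_{j-1}$. It therefore contains a $(j-1)$-nest of length at most $N_{j-1}\le4N_j/(5\ell_j)$. Wrapping its outermost cycle gives a $j$-nest of length at most $N_j$.
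\end{proof}

The loss $3^{\sigma(u)}$ can be reduced to a power of $u$ by adding many outer layers at the same scale.

\begin{lemma}[Graphs of moderate order]\label{lem:moderate}
There is an absolute constant $A_0$ such that, if $k,u\ge1$, $|G|\le3^{k+u}$ and $\rho(G)\ge A_0u^{12}3^k$, then $G$ has a $k$-nest of length at most $\log^{2k}|G|$.
\end{lemma}

\begin{proof}
Again we use induction on $\ceil u$. We may assume that $n:=|G|=3^{k+u}$ and, by taking $A_0$ large, that $u$ is large. By the Moore bound we may assume $k\ge2$. Put $D:=A_0u^{12}3^k$ and $\tau:=D/u^6$. If some subgraph of density at least $\tau$ has at most $3^{k+\sqrt u}$ vertices, apply the induction hypothesis to it with $\sqrt u$. So assume that there is none.

Repeatedly choose a subgraph of density at least $\tau$ with the fewest vertices, and delete its edges. The orders of the chosen subgraphs are nondecreasing, and in the end at least $Dn/2$ edges have been deleted. Group the chosen subgraphs $Q$ by the value of $\ceil{\log_3|Q|}$. There are at most $u$ groups, so the edge set $E$ of some group has $|E|\ge Dn/(2u)$. Let $x+1$ be the order of the first member of this group, and let $G_0$ be the graph just before that member is deleted. Then $G_0$ is $(x,\tau)$-sparse and contains $E$. Every member of the group has at most $4x$ vertices, and $x+1>3^{k+\sqrt u}$.

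Put
\[
 r:=\min\{k-1,\floor{u^{1/3}}\},\quad\ell:=\ceil u+1,\quad p:=\frac1{8r},\quad\delta:=1000\ell^4\tau .
\]
Since $n/\delta\le3^u$, condition \eqref{eq:delta} holds. Apply Lemma~\ref{lem:short} $r$ times, each time to the surviving part of $E$, to obtain $G_0\supseteq G_1\supseteq\dots\supseteq G_r$. The number of edges of $E$ lost is at most
\[
 |E|/4+8r^2\delta n=|E|/4+O(u^{-4/3}Dn)\le|E|/2 .
\]
So some member of the group keeps half of its edges. Thus $G_r$ has a subgraph $Q'$ with $|Q'|\le4x$ and $\rho(Q')\ge\tau/2\ge3^k$.

Let $k':=k-r$, and define $v$ by $4x=3^{k'+v}$. Then $\sqrt u\le v\le2u$. If $k'\ge2$, then $r=\floor{u^{1/3}}\ge\sigma(v)$. Lemma~\ref{lem:nests} then gives a $k'$-nest in $Q'$ of length at most $\min\{4x\cdot3^{-0.04\sqrt u},\log^{2k'}n\}$. If $k'=1$, then $n\le3^{2u}$, and the Moore bound gives a cycle satisfying the same bound. As $(5\ell)^r\le3^{0.04\sqrt u}/4$, this nest can be wrapped successively in $G_{r-1},\dots,G_0$. Each wrapping multiplies its length by at most $2\ell-1\le\log^2n$.
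\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, note that in a bipartite graph every cycle has length at least four and every ear has length at least three. So every $k$-nest has length at least $4\cdot3^{k-1}>2s$. Hence $K_{s,n-s}$ contains no $k$-nest.

For the upper bound, we first fix the constants. By Theorem~\ref{thm:regular}, there is an absolute $c>0$ such that, for large $D$, every graph of density at least $D/100$ and maximum degree at most $\Lambda D$ has a regular subgraph of degree at least $cD$. Fix $r\ge1$ with $3^r\ge1200r/c$. For a large absolute constant $A_1$, put
\[
 u_k:=A_1k\log(k+1),\qquad d_k:=3^rA_0u_k^{12}3^k .
\]
Then $d_k=O(k^{13}3^k)$ and $d_k\ge3d_{k-1}$. Moreover,
\begin{equation}\label{eq:large}
 \log^{11k}y\le y^{1/21}\qquad\text{for all }y\ge3^{u_k}.
\end{equation}
We prove by induction on $k$ that every graph $G$ with $\rho(G)\ge d_k$ has a $k$-nest of length at most $\log^{11k}|G|$. The case $k=1$ is the Moore bound, so let $k\ge2$.

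If some subgraph of density at least $d_k/3^r$ has at most $3^{k+u_k}$ vertices, then Lemma~\ref{lem:moderate} finishes the proof. We may therefore assume that \eqref{eq:large} applies to the order of every such subgraph.

Suppose that $G$ satisfies the hypothesis of Lemma~\ref{lem:irregular} with $D=d_k$. The resulting subgraph $G'$ has density at least $d_k/3\ge d_{k-1}$. By induction and \eqref{eq:large}, it has a $(k-1)$-nest of length at most $\log^{11(k-1)}|G'|\le|G'|^{1/21}$. One wrapping gives the required $k$-nest.

Otherwise $G$ has a regular subgraph of degree at least $cd_k$. Lemma~\ref{lem:regular} gives a subgraph $G'$ of density at least $cd_k/(1200r)\ge d_k/3^r$. Put $k':=\max\{k-r,1\}$. By induction if $k>r$, and by the Moore bound otherwise, $G'$ has a $k'$-nest of length at most $\log^{11k'}|G'|\le|G'|^{1/21}$. Wrapping it $k-k'\le r$ times gives a $k$-nest of length at most $\log^{11k}|G|$. This completes the induction, and so $f_k(n)\le\ceil{d_kn}$.
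\end{proof}

\end{document}
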